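\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\BMH}{BMH}
\DeclareMathOperator{\Sum}{sum}
\DeclareMathOperator*{\Res}{Res}

\title{Persistent Magnitude at Every Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

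\begin{abstract}
Govc and Hepworth showed that, at sufficiently large scales, the magnitude of a finite metric space is a signed and weighted count of the bars of its blurred magnitude homology. In this paper we determine the exact range of their formula. The series converges if and only if the scale exceeds the exponential growth rate of the number of bars, and whenever it converges its sum is the magnitude.

We then remove the restriction on the scale. One explicit regularisation of the weights recovers the magnitude of every finite metric space, at every scale where the magnitude function is continuous. In a finite-dimensional normed space of negative type, the relative error is bounded independently of the finite subset and of the scale, and so the formula extends to all compact subsets. No such bound holds in infinite dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The magnitude of a finite metric space can be read off from a barcode, provided that the space has first been scaled up far enough. In this paper we find out exactly how far is necessary, and we show how to read off the magnitude at the remaining scales.

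\subsection{Background}

\emph{Magnitude}, introduced by Leinster~\cite{Leinster}, measures the effective number of points of a metric space. One usually studies the function $t\mapsto|tX|$, where $tX$ is $X$ with its distances multiplied by $t$. For compact Euclidean sets this function determines the volume~\cite{BC}, and for smooth domains in odd dimensions it also determines the surface area~\cite{GG}.

Hepworth--Willerton~\cite{HW} and Leinster--Shulman~\cite{LS} constructed \emph{magnitude homology}, whose graded Euler characteristic is the magnitude of a finite space, regarded as a formal series. Otter~\cite{Otter} defined a persistent version, the \emph{blurred magnitude homology} $\BMH_\ast(X)$. Write $[a_{k,i},b_{k,i})$ for its bars in degree $k$. Govc and Hepworth~\cite[Theorem~4.9]{GH} proved that
\begin{equation}\label{eq-GH}
 |tX|=\sum_{k=0}^\infty\sum_i(-1)^k\bigl(e^{-a_{k,i}t}-e^{-b_{k,i}t}\bigr)
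\end{equation}
for sufficiently large $t$, and they made the right hand side into the definition of \emph{persistent magnitude}.

Their proof assumes that $t>(\log n)/\delta$, where $n$ is the number of points and $\delta$ is the least nonzero distance. This range recedes to infinity as $X$ runs through finer and finer samples of an infinite compact space. Later work has applied persistent magnitude to other filtrations~\cite{OKO} and has studied the endpoints and stability of the bars~\cite{Melodia}, but we know of none that determines the range of~\eqref{eq-GH}. Berger--Leinster~\cite{BL} and Leinster--Shulman~\cite{LS} do sum divergent series in order to obtain magnitude, but the series they use count chains, whereas ours count bars.

\subsection{Results}

Let
\begin{equation}\label{eq-tau}
 \tau(X)=\limsup_{L\to\infty}\frac1L\log\#\{(k,i): a_{k,i}\leq L\}
\end{equation}
be the growth rate of the barcode. We show in Theorem~\ref{thm-range} that for $t>0$ the series in~\eqref{eq-GH} converges if and only if $t>\tau(X)$, and that in this case $|tX|$ exists and~\eqref{eq-GH} holds. Thus the formula is true whenever its right hand side makes sense. We compute $\tau(X)$ for every finite Euclidean set, and find that such a set satisfies~\eqref{eq-GH} at all scales only when it is collinear. We also show that $\tau(X)$ can depend on the coefficient field, so that in general it cannot be found from the poles of the magnitude function.

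To reach the other scales we damp the bars that begin late. For $\re z>0$ put $\phi_z(l)=e^{-l}(1+l)^{-zl}$ and
\[
 |tX|_z=\sum_{k=0}^\infty\sum_i(-1)^k\bigl(\phi_z(a_{k,i}t)-\phi_z(b_{k,i}t)\bigr).
\]
This series always converges absolutely. We show in Theorem~\ref{thm-all} that
\[
 |tX|=\lim_{m\to\infty}|tX|_{z_m},\qquad z_m=e^{-m+\ii/m},
\]
for every finite metric space and every $t>0$ at which its magnitude function is defined and continuous. We also determine exactly when a real parameter $z=\eps\downarrow0$ can be used instead. For spaces of negative type it can be used at every scale.

Our third result makes this convergence uniform. Let $E$ be a finite-dimensional normed space of negative type, such as Euclidean or taxicab space. We show in Theorem~\ref{thm-uniform} that
\[
 \bigl|\,|tX|_\eps-|tX|\,\bigr|\leq C_E\,\eps\,|tX|
\]
for all finite $X\subseteq E$, all $t>0$ and all $\eps\in(0,1]$. The constant does not depend on the number of points, their separation or the scale. It follows that for every compact $A\subseteq E$ and every $t>0$ we have
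\[
 |tA|=\lim_{X\to A,\ \eps\downarrow0}|tX|_\eps,
\]
where $X$ runs over finite subsets of $A$ and converges in the Hausdorff metric. The two limits may be taken together or in either order (Theorem~\ref{thm-compact}). By contrast, the limit over finite subsets fails to exist for the Rips magnitude of a circle~\cite[Section~9]{GH}. The order $\eps$ of the error cannot in general be improved, and the estimate fails in every infinite-dimensional normed space of negative type.

\subsection{Organisation}

Section~\ref{sec-background} contains background. Section~\ref{sec-range} determines the range of~\eqref{eq-GH}, and section~\ref{sec-reg} studies the regularised sum for finite spaces. Section~\ref{sec-infinite} proves the uniform estimate and treats compact spaces.

\subsection{Open Questions}

We leave the following questions unresolved.
\begin{itemize}
\item Which finite metric spaces have $\tau(X)=0$? They must have negative type, but we obtain a classification only for Euclidean sets.
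\item Can $\tau(X)$ be computed to any prescribed accuracy, say for graphs? Theorem~\ref{thm-range} gives a finite certificate for $t>\tau(X)$, but none for $t<\tau(X)$.
\item Which other compact spaces of negative type satisfy the joint limit formula above?
\end{itemize}

\section{Background on magnitude and magnitude homology}\label{sec-background}

\subsection{Magnitude}

All metric spaces are nonempty. For a finite metric space $(X,d)$ and a complex number $s$, let $Z(s)$ be the matrix $(e^{-sd(x,y)})_{x,y\in X}$. We write $\Sum$ for the sum of the entries of a matrix or vector. If $t>0$ and $Z(t)w=\one$ has a solution, then the \emph{magnitude} of $tX$ is $|tX|=\Sum w$. Since $Z(t)\to I$ as $t\to\infty$, the formula
\[
 f_X(s)=\Sum Z(s)^{-1}
\]
defines a meromorphic function, and $f_{tX}(s)=f_X(ts)$. We have $f_X(t)=|tX|$ whenever $Z(t)$ is invertible, and hence whenever the magnitude function is defined and continuous at $t$.

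A metric space has \emph{negative type} if $Z(t)$ is positive definite for all of its finite subsets and all $t>0$. The magnitude $|A|$ of a compact space $A$ of negative type is the supremum of the magnitudes of its finite subsets. We use the following facts from Meckes~\cite{Meckes}. If finite subsets $X_j\subseteq A$ converge to $A$ in the Hausdorff metric, then $|X_j|\to|A|$. A finite-dimensional normed space has negative type if and only if it embeds linearly and isometrically in $L_1$, and then all its compact subsets have finite magnitude.

\subsection{Magnitude homology}

Fix a field $\kk$. For finite $X$, let $C_k$ be the vector space with basis the tuples $(x_0,\ldots,x_k)$ whose consecutive entries are distinct. The boundary is the alternating sum of the deletions of one entry, and a tuple with equal consecutive entries is read as zero. The \emph{length} of a tuple is $\sum_jd(x_{j-1},x_j)$. Let $F_l$ and $F_{<l}$ be the subcomplexes spanned by the tuples of length at most $l$ and less than $l$. Then
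\[
 \BMH_k(X)(l)=H_k(F_l),\qquad \MH_{k,l}(X)=H_k(F_l/F_{<l}).
\]
The persistence module $\BMH_k(X)$ is a finite sum of interval modules $\kk[a_{k,i},b_{k,i})$. The long exact sequence of the pair $(F_l,F_{<l})$ gives
\begin{equation}\label{eq-ends}
 \dim\MH_{k,l}(X)=\#\{i:a_{k,i}=l\}+\#\{i:b_{k-1,i}=l\};
\end{equation}
compare~\cite[Proposition~4.8]{GH} and~\cite{Melodia}. In all of our sums an endpoint $\infty$ contributes zero.

Say that $y$ is \emph{between} $x$ and $u$ if $d(x,y)+d(y,u)=d(x,u)$, and \emph{strictly} between if also $y\neq x,u$. The \emph{distance algebra} $\Lambda$ has basis the symbols $[x,y]$ for $x,y\in X$, with $[x,y]$ in degree $d(x,y)$. We set $[x,y][y,u]=[x,u]$ if $y$ is between $x$ and $u$, and all other products are zero. The $e_x=[x,x]$ are orthogonal idempotents. The remaining symbols span a nilpotent ideal $J$, and $S=\Lambda/J$ is the sum of the simple right modules $S_x=e_x\Lambda/e_xJ$. Asao and Ivanov~\cite{AI} showed that
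\begin{equation}\label{eq-tor}
 \MH_{k,l}(X)\cong\tor^\Lambda_{k,l}(S,S).
\end{equation}
Indeed, $\bigoplus_lF_l/F_{<l}$ is the normalised bar complex $\bigoplus_kJ^{\otimes_Sk}$.

\section{The exact range of the barcode formula}\label{sec-range}

For a one-point space there is a single bar $[0,\infty)$, and all of our formulas are immediate. So let $X$ have $n\geq2$ points, least nonzero distance $\delta$ and diameter $\Delta$. Let $\eta>0$ be the minimum of $\delta$ and of the nonzero numbers $d(x,y)+d(y,u)-d(x,u)$. Put
\[
 P_k(s)=\sum_i\bigl(e^{-a_{k,i}s}-e^{-b_{k,i}s}\bigr),
\]
so that the series in~\eqref{eq-GH} is $\sum_k(-1)^kP_k(t)$.

\begin{theorem}\label{thm-range}
The growth rate $\tau=\tau(X)$ has the following properties.
\begin{enumerate}
\item If $\re s>\tau$, then $Z(s)$ is invertible and
\[
 f_X(s)=\sum_{k=0}^\infty(-1)^kP_k(s),
\]
with terms that decay geometrically. For real $t>\tau$ the matrix $Z(t)$ is positive definite and~\eqref{eq-GH} holds.
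\item If $0<t\leq\tau$, then $P_k(t)+P_{k-1}(t)\geq(1-e^{-\eta t})/n$ for every $k\geq1$. In particular the series in~\eqref{eq-GH} diverges.
\item Let $t_0\geq0$ be the scale at which the largest eigenvalue of $Z(t_0)$ is $2$. Then $\tau\leq t_0\leq\log(n-1)/\delta$. If no point of $X$ is strictly between two others, then $\tau=t_0$.
\end{enumerate}
\end{theorem}

Thus the failure of the inequality in (2) for a single $k$ already proves that $|tX|$ exists and is given by~\eqref{eq-GH}.

\subsection{Lengths of bars and growth of syzygies}

A priori, the series might converge because its bars are very short. The first lemma rules this out.

\begin{lemma}\label{lem-gap}
Every bar of $\BMH_\ast(X)$ has length at least $\eta$.
\end{lemma}

\begin{proof}
Suppose that $[a,b)$ is a bar in degree $k$ with $b-a<\eta$. Deleting an entry from a tuple either preserves its length or lowers it by at least $\eta$. Hence $F_b/F_{<a}$ is the direct sum of the complexes $F_l/F_{<l}$ for $a\leq l\leq b$, and $H_k(F_a/F_{<a})\to H_k(F_b/F_{<a})$ is injective. The generator of the bar in $H_k(F_a)$ does not come from $H_k(F_{<a})$. It is therefore nonzero in $H_k(F_a/F_{<a})$, and so in $H_k(F_b/F_{<a})$. But it vanishes in $H_k(F_b)$, a contradiction.
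\end{proof}

Next we use the minimal graded projective resolutions of the $S_x$. For a finite-dimensional graded right $\Lambda$-module $Y$, let $\Omega Y$ be the kernel of its projective cover, and let $h(Y)$ be the row vector of functions of $s$ given by
\[
 h(Y)_y=\sum_l\dim(Ye_y)_l\,e^{-ls}.
\]
Let $W_k(s)$ and $T_k(s)$ be the matrices whose rows indexed by $x$ are $h(\Omega^kS_x)$ and $h(\Omega^kS_x/(\Omega^kS_x)J)$ respectively. By~\eqref{eq-tor} and minimality, $\Sum T_k(s)$ equals
\[
 M_k(s)=\sum_l\dim\MH_{k,l}(X)\,e^{-ls}.
\]

\begin{lemma}\label{lem-syz}
We have $W_0=I$, $W_1=Z-I$ and $T_kZ=W_k+W_{k+1}$. For real $t\geq0$ we have $W_{j+k}(t)\leq W_j(t)W_k(t)$ entrywise, and
\[
 M_k(t)\leq\Sum W_k(t)\leq nM_k(t).
\]
\end{lemma}

\begin{proof}
The vector $h(e_y\Lambda)$ is the row of $Z$ indexed by $y$. So the projective cover of $Y$ has vector $h(Y/YJ)Z$, and the identities follow from additivity of $h$. For $t\geq0$ we get $T_k\leq W_k\leq T_kZ$. The row sums of $Z(t)$ are at most $n$, which gives the displayed inequalities.

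Given an exact sequence $0\to Y'\to Y\to Y''\to0$, the horseshoe lemma produces a projective resolution of $Y$ whose $k$-th syzygy is an extension of $\Omega^kY''$ by $\Omega^kY'$. This syzygy has $\Omega^kY$ as a direct summand. Thus $h(\Omega^kY)\leq h(\Omega^kY')+h(\Omega^kY'')$ at real $t$. Induction along a graded composition series gives $h(\Omega^kY)\leq h(Y)W_k$. Now take $Y=\Omega^jS_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
For $t\geq0$ the sequence $\Sum W_k(t)$ is submultiplicative. By Fekete's lemma we may define
\begin{equation}\label{eq-rho}
 \rho(t)=\lim_{k\to\infty}M_k(t)^{1/k}=\inf_{k\geq1}\bigl(\Sum W_k(t)\bigr)^{1/k}.
\end{equation}
Tuples of degree $k$ have length in $[k\delta,k\Delta]$, so that
\[
 e^{-u\Delta}\rho(t)\leq\rho(t+u)\leq e^{-u\delta}\rho(t)\qquad(u\geq0).
\]
A tuple alternating between two points at distance $\delta$ is a cycle in $F_{k\delta}/F_{<k\delta}$, and this complex vanishes in degree $k+1$. Hence $\rho(0)\geq1$. It follows that $\rho$ is continuous and strictly decreasing, and that $\rho(\tau')=1$ for a unique $\tau'\geq0$.

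Put $B_k(s)=\sum_ie^{-a_{k,i}s}$ and $B_{-1}=P_{-1}=0$. Equation~\eqref{eq-ends} says that
\begin{equation}\label{eq-MBP}
 M_k=B_k+(B_{k-1}-P_{k-1}).
\end{equation}
If $t>\tau'$, then $B_k(t)\leq M_k(t)$ decays geometrically. If $0\leq t\leq\tau'$, then~\eqref{eq-rho} gives $\Sum W_k(t)\geq1$, and so
\begin{equation}\label{eq-lower}
 B_k(t)+B_{k-1}(t)\geq M_k(t)\geq1/n
\end{equation}
for all $k\geq1$. Thus $\tau'$ is the abscissa of convergence of $\sum_{k,i}e^{-a_{k,i}t}$, and this series has infinitely many terms. The usual formula for the abscissa of a Dirichlet series~\cite[Chapter~II]{HR} now gives $\tau'=\tau$. Part (2) follows from~\eqref{eq-lower}, since Lemma~\ref{lem-gap} gives $P_k(t)\geq(1-e^{-\eta t})B_k(t)$.

Suppose that $\re s>\tau$. The entries of $W_k(s)$ and $T_k(s)$, and the numbers $B_k(s)$ and $P_k(s)$, are at most $nM_k(\re s)$ in modulus, so they decay geometrically. Lemma~\ref{lem-syz} gives
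\[
 \sum_{k=0}^m(-1)^kT_k(s)Z(s)=I+(-1)^mW_{m+1}(s).
\]
Hence $Z(s)$ is invertible with inverse $\sum_k(-1)^kT_k(s)$. Summing the entries and using~\eqref{eq-MBP}, we obtain
\[
 f_X(s)=\sum_k(-1)^kM_k(s)=\sum_k(-1)^kP_k(s).
\]
On $(\tau,\infty)$ the real symmetric matrix $Z(t)$ is invertible and tends to $I$, so it is positive definite throughout. This proves (1).

Finally $W_k\leq(Z-I)^k$, so $\rho(t)$ is at most the largest eigenvalue of $Z(t)-I$, which is at most $(n-1)e^{-\delta t}$. If no point is strictly between two others, then every $F_l/F_{<l}$ has zero differential and $M_k=\Sum\,(Z-I)^k$. This proves (3).
\end{proof}

\subsection{Computing the threshold}

\begin{example}[Equilateral spaces]
If all nonzero distances equal $\delta$, then part (3) gives $\tau(X)=\log(n-1)/\delta$. So the upper bound there is attained for every $n$ and $\delta$.
\end{example}

Call $(x,y)$ an \emph{edge} if $x\neq y$ and no point of $X$ is strictly between them. Let $Q(t)$ be the matrix indexed by edges whose entry in row $(x,y)$ and column $(y,u)$ is $e^{-td(y,u)}$ when $y$ is not between $x$ and $u$, and whose other entries are zero.

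\begin{proposition}\label{prop-euclid}
If $X$ lies in Euclidean space, then $\tau(X)$ is the scale at which $Q(t)$ has spectral radius $1$. It is zero if $X$ is collinear, and it is at least $(\log2)/(2\Delta)$ otherwise.
\end{proposition}

\begin{proof}
The magnitude homology of such spaces is known~\cite{KY,AW}, and we recall the computation. For an edge $(x,y)$, the module $[x,y]\Lambda$ is spanned by the $[x,u]$ with $u\neq x$ on the ray from $x$ through $y$. So $\Omega S_x=e_xJ$ is the direct sum of these modules. The kernel of the cover $e_y\Lambda\to[x,y]\Lambda$ is the direct sum of the $[y,u]\Lambda$ over edges $(y,u)$ with $y$ not between $x$ and $u$, and the cover raises degrees by $d(x,y)$. Therefore $M_k(t)$ is the sum of $e^{-t\cdot\mathrm{length}}$ over the walks of $k$ edges that never go straight on. It follows that $\rho(t)$ is the spectral radius of $Q(t)$.

If $X$ is collinear, then such a walk reverses at every step, and $\rho(t)=e^{-\delta t}$. Otherwise there are two edges $(y,x)$ and $(y,u)$ that are not collinear. Walking out and back along these in any order gives $M_{2k}(t)\geq(2e^{-2\Delta t})^k$, so that $\rho(t)\geq\sqrt2e^{-\Delta t}$.
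\end{proof}

In view of Theorem~\ref{thm-range}(1), one might hope that $\tau(X)$ is always the supremum of the real parts of the zeros of $\det Z(s)$. This is false.

\begin{example}[Dependence on the field]
Let $X$ be the face poset of a triangulation of $\R\mathrm{P}^2$, with a least element $\hat0$ and a greatest element $\hat1$ adjoined. If $x\neq y$ have ranks differing by $j$, put $d(x,y)=j$ when they are comparable and $d(x,y)=j+\frac12-\frac j{100}$ otherwise. For distinct $x,y,u$, the ranks contribute an even nonnegative integer to $d(x,y)+d(y,u)-d(x,u)$. Considering separately whether this integer is zero, one sees that $d$ is a metric, and that $y$ is strictly between $x$ and $u$ exactly when $x<y<u$ or $x>y>u$.

Following Kaneta and Yoshinaga~\cite{KY}, define the \emph{frame} of a tuple by removing all entries that are strictly between their neighbours. Here, deleting such an entry preserves the frame. So $\bigoplus_lF_l/F_{<l}$ splits over frames $(x_0,\ldots,x_m)$. Up to a shift, each summand is the tensor product of the reduced chain complexes of the open intervals between $x_{i-1}$ and $x_i$, where the interval is empty for incomparable points. Let $\beta(x_{i-1},x_i)$ be the total reduced Betti number of the interval. Then
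\[
 \sum_kM_k(t)=\sum_{\text{frames}}\ \prod_i\beta(x_{i-1},x_i)e^{-td(x_{i-1},x_i)}.
\]
Every interval is a sphere, possibly empty, and has $\beta=1$, except for the one between $\hat0$ and $\hat1$. That one has $\beta=2$ over $\mathbb F_2$ and $\beta=0$ over $\mathbb Q$.

The sum is governed by a transfer matrix on ordered pairs, with entry $\beta(y,u)e^{-td(y,u)}$ for each transition $(x,y)\to(y,u)$ allowed in a frame. Over $\mathbb F_2$ this matrix is irreducible: a pair can always be reversed, $(x,y)\to(y,\hat0)$ and $(\hat0,y)\to(y,x)$ are allowed unless $x>y$, and $(y,\hat0)\to(\hat0,u)$ is always allowed. Its spectral radius is less than $1$ for $t>\tau_{\mathbb F_2}(X)$, and so is at most $1$ at $t=\tau_{\mathbb F_2}(X)$. By the Perron--Frobenius theorem the matrix over $\mathbb Q$ has strictly smaller spectral radius, so the rational sum converges at that scale. Hence $\tau_{\mathbb Q}(X)<\tau_{\mathbb F_2}(X)$.
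\end{example}

\section{Regularised persistent magnitude}\label{sec-reg}

We now turn to the scales at which~\eqref{eq-GH} diverges. Write $g(l)=l\log(1+l)$, using the principal logarithm, and $\phi_z(l)=e^{-l-zg(l)}$.

\begin{definition}[Regularised persistent magnitude]
For a finite metric space $X$ and $\re z>0$, set
\[
 |X|_z=\sum_{k=0}^\infty\sum_i(-1)^k\bigl(\phi_z(a_{k,i})-\phi_z(b_{k,i})\bigr).
\]
\end{definition}

The sum converges absolutely, because $\tau(X)<\infty$ and $\phi_z$ decays faster than any exponential. For real $\eps>0$, the number $|X|_\eps$ is the persistent magnitude of $\BMH_\ast(X)$ after the reparameterisation $l\mapsto l+\eps g(l)$, in the sense of~\cite[Remark~5.11]{GH}.

\begin{theorem}\label{thm-all}
Let $X$ be a finite metric space and let $t>0$.
\begin{enumerate}
\item If $t$ is not a pole of $f_X$, then $|tX|_{z_m}\to f_X(t)$ as $m\to\infty$, where $z_m=e^{-m+\ii/m}$.
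\item If $f_X$ has no pole in $[t,\infty)$, then $|tX|_\eps=f_X(t)+O(\eps)$ as $\eps\downarrow0$. In particular, if $X$ has negative type, then $|tX|_\eps\to|tX|$ for every $t>0$.
\item If $f_X$ has a pole in $[t,\infty)$, then $|tX|_\eps$ tends to infinity in absolute value as $\eps\downarrow0$.
\end{enumerate}
\end{theorem}

Case (3) does occur: the magnitude function of the graph $K_{3,2}$ has a pole at $\log\sqrt2$ \cite[Example~2.2.7]{Leinster}. Our weights are adapted from Lindel\"of's method for summing a power series in its star of holomorphy~\cite[Theorem~32]{Hardy}; for Dirichlet series see Riesz~\cite{Riesz}. The convergence in (2) is a result of this classical kind. We give a direct proof, since we need estimates that let us pass real poles and that are uniform in $X$.

\subsection{A contour formula}

Fix $v\in(0,1)$ and $\theta\in(0,\pi/4)$, and put
\begin{align*}
 V&=\{v+re^{\ii\alpha}:r\geq0,\ |\alpha|\leq\theta\},\\
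 U&=\{v+re^{\ii\alpha}:r\geq0,\ \theta\leq|\alpha|\leq\pi/2\}.
\end{align*}
Let $\gamma$ be the boundary of the wedge $V$, oriented upwards. Call $z$ \emph{admissible} if $0<|z|\leq1$ and $|\arg z|\leq\theta/2$. For such $z$ and integers $N\geq0$ define
\[
 K_{z,N}(s)=-(-s)^{-N}\int_0^\infty e^{sl}\phi_z^{(N+1)}(l)\,dl,
 \qquad K_{0,N}(s)=\frac{s^{-N}}{1-s}.
\]
The integral is an entire function of $s$. Integration by parts gives
\begin{equation}\label{eq-parts}
 K_{z,N}(s)=K_{z,N+1}(s)-(-s)^{-N-1}\phi_z^{(N+1)}(0).
\end{equation}

\begin{lemma}\label{lem-kernel}
There is a constant $C=C(v,\theta,N)$ such that
\[
 |K_{z,N}(s)-K_{0,N}(s)|\leq C|z||s|^{-N}
\]
for all $s\in U$ and all admissible $z$.
\end{lemma}

\begin{proof}
By conjugation we may assume that $\im s\geq0$. We have
\begin{equation}\label{eq-re}
 \re(zg(l))=\re(zl)\log|1+l|-\im(zl)\arg(1+l).
\end{equation}
In the sector $0\leq\arg l\leq\pi/2-\theta$ this is at least
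\[
 |z||l|\bigl(\sin(\theta/2)\log|1+l|-\pi/2\bigr).
\]
So in this sector $e^{-zg(l)}$ is bounded uniformly in $z$, and for each $z$ it decays faster than any exponential. Also $|g(l)|\leq C(1+|l|)^2$, and each derivative of $g$ is $O(1+|l|)$. We may therefore rotate the path of integration to the ray $\arg l=\pi/2-\theta$. On this ray $\re((s-v)l)\leq0$, and so
\[
 \bigl|e^{sl}\,\partial_z\phi_z^{(N+1)}(l)\bigr|\leq C(1+|l|)^{N+3}e^{-(1-v)|l|\sin\theta}.
\]
At $z=0$ the integral along the ray converges and yields $K_{0,N}(s)$. The claim follows by integrating the last bound along the ray and along the segment from $0$ to $z$.
\end{proof}

\begin{lemma}\label{lem-contour}
Suppose that $f_X$ has no pole on $\gamma$. For admissible $z$ and $N\geq0$ we have
\begin{equation}\label{eq-contour}
 |X|_z=\frac1{2\pi\ii}\int_\gamma f_X(s)K_{z,N}(s)\frac{ds}s+\sum_r\Res_{s=r}\frac{f_X(s)K_{z,N}(s)}s,
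\end{equation}
where $r$ runs over the finitely many poles of $f_X$ in $V$. If $1$ is not a pole, then the same formula holds with $|X|_z-f_X(1)$ in place of $|X|_z$ and $K_{z,N}-K_{0,N}$ in place of $K_{z,N}$.
\end{lemma}

\begin{proof}
Choose $\sigma>\max(1,\tau(X))$, and write $(\sigma)$ for the line $\re s=\sigma$, oriented upwards. By Theorem~\ref{thm-range}, $f_X$ is holomorphic and bounded on $\re s\geq\sigma$. By Lemma~\ref{lem-kernel} and~\eqref{eq-parts}, each $K_{z,N}$ is $O(1/|s|)$ on $U$, and $U$ contains all but a bounded part of $(\sigma)$.

For $a\geq0$, Plancherel's theorem applied to $e^{-\sigma l}1_{[a,\infty)}(l)$ and $-e^{\sigma l}\phi_z'(l)$ gives
\[
 \phi_z(a)=\frac1{2\pi\ii}\int_{(\sigma)}e^{-as}K_{z,0}(s)\frac{ds}s.
\]
Since $\sum_{k,i}e^{-a_{k,i}\sigma}<\infty$, we may sum over the endpoints of the bars under the integral. This gives the case $N=0$ of
\begin{equation}\label{eq-line}
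 |X|_z=\frac1{2\pi\ii}\int_{(\sigma)}f_X(s)K_{z,N}(s)\frac{ds}s.
\end{equation}
Closing the contour to the right shows that $\int_{(\sigma)}f_X(s)s^{-j}ds=0$ for $j\geq2$. So~\eqref{eq-line} holds for every $N$, by~\eqref{eq-parts}.

Now swing the two parts of $(\sigma)$ outside $V$ onto $\gamma$. This takes place in $U\cap\{\re s\geq\sigma\}$, where the integrand is holomorphic and $O(|s|^{-2})$. The residue theorem for the triangle $V\cap\{\re s\leq\sigma\}$ then gives~\eqref{eq-contour}.

With $K_{0,N}$ in place of $K_{z,N}$, the integral in~\eqref{eq-line} is zero, again by closing to the right. The same deformation now meets one further pole, at $s=1$, with residue $-f_X(1)$. Subtracting gives the last claim.
\end{proof}

\subsection{Recovering the magnitude}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Replacing $X$ by $tX$, we may assume that $t=1$. The poles of $f_X$ are isolated and have real part at most $\tau(X)$. So we can choose $v$ near $1$ and $\theta$ small in such a way that the only poles in $V$ are those in $[1,\infty)$. We apply Lemma~\ref{lem-contour} with $N=0$, and abbreviate $K_{z,0}$ to $K_z$. Since $\phi_z'(0)=-1$ for all $z$, equation~\eqref{eq-parts} gives $K_z-K_0=K_{z,1}-K_{0,1}$. As $f_X$ is bounded on $\gamma$, Lemma~\ref{lem-kernel} yields
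\begin{equation}\label{eq-small}
 \int_\gamma f_X(s)\bigl(K_z(s)-K_0(s)\bigr)\frac{ds}s=O(|z|).
\end{equation}
This proves (2).

The residue in~\eqref{eq-contour} at a pole $r$ of order $p$ is a linear combination of the numbers
\begin{equation}\label{eq-deriv}
 K_z^{(j)}(r)=\int_0^\infty l^je^{(r-1)l}\bigl(1+zg'(l)\bigr)e^{-zg(l)}\,dl,\qquad0\leq j<p.
\end{equation}
The coefficients are independent of $z$, and the one for $j=p-1$ is nonzero.

For (3), let $r\geq1$ be the largest real pole and let $j=p-1$. Then $K_\eps^{(j)}(r)$ is the integral of $l^je^{rl}$ against the probability density $-\phi_\eps'$. This density tends pointwise to $e^{-l}$, so $K_\eps^{(j)}(r)\to\infty$ by Fatou's lemma. Every other term in the sum of residues is the integral against $-\phi_\eps'$ of a fixed continuous function that is $o(l^je^{rl})$ as $l\to\infty$. Such a term is $o(K_\eps^{(j)}(r))$. The integral over $\gamma$ stays bounded by~\eqref{eq-small}, and (3) follows.

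For (1), it suffices to show that $K_{z_m}^{(j)}(r)\to K_0^{(j)}(r)$ for each fixed $r>1$ and $j\geq0$. Let $z\neq0$ lie on the segment from $0$ to $z_m$, and consider the sector
\[
 -\frac\pi2-\frac1{2m}\leq\arg l\leq0.
\]
There we have $|1+l|\geq\frac12$ and $\arg(zl)\in[-\frac\pi2+\frac1{2m},\frac1m]$. By~\eqref{eq-re}, the function $e^{-zg(l)}$ decays faster than any exponential in the sector, and its modulus is at most $e^{4|z||l|}$. Rotate the path in~\eqref{eq-deriv} to the lower edge of the sector, on which $\re l\leq-|l|/(4m)$. At $z=0$ the rotated integral converges and equals $j!/(1-r)^{j+1}=K_0^{(j)}(r)$. Once $4e^{-m}\leq(r-1)/(8m)$, the derivative of the integrand with respect to $z$ has modulus at most
\[
 C(1+|l|)^{j+3}e^{-(r-1)|l|/(8m)},
\]
with $C$ independent of $m$. Hence $K_{z_m}^{(j)}(r)-K_0^{(j)}(r)=O(m^{j+4}e^{-m})$, as required.
\end{proof}

\section{Regularised magnitude of infinite metric spaces}\label{sec-infinite}

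The error term in Theorem~\ref{thm-all}(2) depends on $X$. In order to pass to infinite spaces we must remove that dependence. We first state the results and show that they are sharp. The proofs are collected in the last subsection.

\subsection{Subsets of normed spaces}

\begin{theorem}\label{thm-uniform}
Let $E$ be a finite-dimensional normed space of negative type. There is a constant $C_E$ such that
\[
 \bigl|\,|tX|_\eps-|tX|\,\bigr|\leq C_E\,\eps\,|tX|
\]
for every finite $X\subseteq E$, every $t>0$ and every $\eps\in(0,1]$.
\end{theorem}

\begin{theorem}\label{thm-compact}
With $E$ as above, let $A\subseteq E$ be compact and let $t>0$. Let $X_j\subseteq A$ be finite subsets converging to $A$ in the Hausdorff metric.
\begin{enumerate}
\item For every sequence of positive numbers $\eps_j\to0$ we have $|tX_j|_{\eps_j}\to|tA|$.
\item For each $\eps\in(0,1]$ the limit $|tA|_\eps=\lim_j|tX_j|_\eps$ exists and is independent of the choice of the $X_j$. It differs from $|tA|$ by at most $C_E\,\eps\,|tA|$.
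\end{enumerate}
\end{theorem}

\subsection{Sharpness}

\begin{proposition}\label{prop-poly}
In the setting of Theorem~\ref{thm-compact}, suppose that $|tA|=\sum_jc_jt^j$ is a polynomial in $t$. Then $|A|_\eps=\sum_j(-1)^jc_j\phi_\eps^{(j)}(0)$.
\end{proposition}

\begin{example}[Intervals and squares]
The cube $A=[0,2a]^D$ with the taxicab metric has $|tA|=(1+at)^D$ \cite{Leinster}. We have $\phi_\eps'(0)=-1$ and $\phi_\eps''(0)=1-2\eps$. So for an interval $|A|_\eps=|A|$ exactly, while for a square
\[
 |A|_\eps=|A|-2a^2\eps.
\]
Thus the order $\eps$ in Theorem~\ref{thm-uniform} cannot be improved.
\end{example}

\begin{theorem}\label{thm-infdim}
Let $E$ be an infinite-dimensional normed space of negative type, and let $\eps\in(0,1]$. Then $|X|_\eps/|X|$ is unbounded as $X$ runs over the finite subsets of $E$.
\end{theorem}

\subsection{Proofs of the Results}

We will bound $f_X$ in a sector that does not depend on $X$, and then apply the contour formula. The use of the Fourier transform to estimate magnitude comes from~\cite{Leinster,Meckes}, and complex scales were studied for smooth Euclidean domains in~\cite{GG}.

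Let $E=(\R^D,\|\cdot\|)$ have negative type, and write $\|\cdot\|_2$ for the Euclidean norm. The letters $c$ and $C$ denote positive constants that depend only on $E$ and may change from line to line. For $\re s>0$ put
\[
 p_s(\xi)=(2\pi)^{-D}\int_{\R^D}e^{-s\|x\|-\ii\langle x,\xi\rangle}\,dx.
\]
We need an auxiliary comparison of $p_s$ with $p_1$. For real $s$ these functions are densities of stable laws, and we use the standard splitting of such a law into small and large jumps; see for example~\cite{Sztonyk}.

As $E$ embeds in $L_1$, there is a finite positive measure $\mu$ on the Euclidean unit sphere with
\[
 \|x\|=\int|\langle x,u\rangle|\,d\mu(u)=\frac1\pi\iint\bigl(1-\cos(r\langle x,u\rangle)\bigr)\frac{dr}{r^2}\,d\mu(u),
\]
where $r$ runs over $\R$. Let $\nu$ be the image of $\pi^{-1}\min(1,r^{-2})\,dr\,d\mu(u)$ under $(r,u)\mapsto ru$. Let $\lambda$ be its total mass, and let $\kappa$ be its restriction to the Euclidean unit ball.

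\begin{lemma}\label{lem-jumps}
The convolution powers of $\nu$ satisfy $\nu^{\ast(D+1)}\leq C\,\kappa\ast\nu^{\ast D}$.
\end{lemma}

\begin{proof}
Let $G(r)=\prod_{i=0}^D(1+r_i^2)^{-1}$ for $r\in\R^{D+1}$. We claim that on every line $L=\{r+ya:y\in\R\}$ we have
\begin{equation}\label{eq-lines}
 \int_LG\leq2\cdot16^D\sum_{i=0}^D\int_{L\cap\{|r_i|\leq1\}}G.
\end{equation}
Consider only the indices with $a_i\neq0$, and put $\zeta_i=-r_i/a_i+\ii/|a_i|$. Along $L$, the function $G$ is a constant multiple of $\prod_i|y-\zeta_i|^{-2}$. The $i$-th coordinate lies in $[-1,1]$ exactly on the interval $I_i=\{y:|y-\re\zeta_i|\leq\im\zeta_i\}$.

Let $R_i$ be the set of real $y$ for which $\zeta_i$ is a nearest point among the $\zeta_j$. For $y\in R_i$ and $y'\in I_i$ we have $|y'-\zeta_i|\leq\sqrt2|y-\zeta_i|$, and hence
\[
 |y'-\zeta_j|\leq|y'-\zeta_i|+|\zeta_i-y|+|y-\zeta_j|\leq4|y-\zeta_j|
\]
for every $j$. Since $\int_\R|y-\zeta_i|^{-2}dy=2\int_{I_i}|y-\zeta_i|^{-2}dy$, it follows that $\int_{R_i}G\leq2\cdot16^D\int_{I_i}G$. The $R_i$ cover $\R$, and this proves~\eqref{eq-lines}.

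Now fix unit vectors $u_0,\ldots,u_D$, and choose $a\neq0$ with $\sum a_iu_i=0$. The preimage of a Borel set under $r\mapsto\sum r_iu_i$ is a union of lines parallel to $a$. Integrate~\eqref{eq-lines} over these lines, and then over the $u_i$ with respect to $\mu$. The lemma follows because $G(r)\leq\prod_i\min(1,r_i^{-2})\leq2^{D+1}G(r)$.
\end{proof}

\begin{lemma}\label{lem-fourier}
We have $p_1>0$, and $|p_s(\xi)|\leq Cp_1(\xi)$ for all $\xi$ and all complex $s$ with $|s-1|\leq\frac12$.
\end{lemma}

\begin{proof}
Let $\hat\nu(x)=\int\cos\langle x,\xi\rangle\,d\nu(\xi)$, and put
\begin{align*}
 \psi(x)&=\|x\|-\lambda+\hat\nu(x)\\
 &=\frac1\pi\int\!\!\int_{-1}^1\bigl(1-\cos(r\langle x,u\rangle)\bigr)(r^{-2}-1)\,dr\,d\mu(u).
\end{align*}
Define $q_s$ in the same way as $p_s$, with $\psi(x)$ in place of $\|x\|$. Expanding $e^{s\hat\nu}$ gives
\begin{equation}\label{eq-poisson}
 p_s=e^{-\lambda s}\sum_{m=0}^\infty\frac{s^m}{m!}\,q_s\ast\nu^{\ast m}.
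\end{equation}
For real $s>0$, the L\'evy--Khintchine formula shows that $p_s$ and $q_s$ are continuous probability densities, and clearly $q_s(0)>0$. Put $\omega(\xi)=e^{-\|\xi\|_2}$ and $H=\sum_{m=0}^D\omega\ast\nu^{\ast m}$. We will show that $|p_s|\leq CH$ and $p_1\geq cH$.

The integral formula extends $\psi$ to an entire function. For real $a,b,r$ with $|b|,|r|\leq1$ we have
\[
 |\cos(ra+\ii rb)-\cos(ra)|\leq r^2+2|r|\,|ra|^{1/2}.
\]
Hence $|\psi(x+\ii y)-\psi(x)|\leq C(1+\|x\|^{1/2})$ when $\|y\|_2\leq1$. Since $\psi(x)\geq\|x\|-2\lambda$, we get $|e^{-s\psi(x+\ii y)}|\leq Ce^{-\|x\|/4}$ for $|s-1|\leq\frac12$. Shifting the domain of integration by $-\ii\xi/\|\xi\|_2$ now gives $|q_s|\leq C\omega$. We also have $\omega\ast\kappa\leq C\omega$, so Lemma~\ref{lem-jumps} gives $\nu\ast H\leq CH$. Thus $\omega\ast\nu^{\ast m}\leq C^mH$ for all $m$, and~\eqref{eq-poisson} yields $|p_s|\leq CH$.

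For the lower bound, choose a ball $B$ about $0$ on which $q_{1/2}\geq c$. The support of $\mu$ spans $\R^D$. So for some $c$, the tuples $(u_1,\ldots,u_D)$ with $c\leq|\det(u_1,\ldots,u_D)|\leq1$ have positive $\mu^D$-measure. For such a tuple, the set of $r\in\R^D$ with $\sum r_iu_i\in\xi-B$ has volume at least that of $B$, and on this set $|r_i|\leq C(1+\|\xi\|_2)$. The term $m=D$ of~\eqref{eq-poisson} therefore gives
\[
 p_{1/2}(\xi)\geq c\,\nu^{\ast D}(\xi-B)\geq c(1+\|\xi\|_2)^{-2D}\geq c\,\omega(\xi).
\]
The triangle inequality gives $\omega\ast q_{1/2}\geq c\,\omega$. Using~\eqref{eq-poisson} once more, we obtain
\[
 p_1=p_{1/2}\ast p_{1/2}\geq c\sum_{m=0}^D\omega\ast q_{1/2}\ast\nu^{\ast m}\geq cH.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-sector}
There are $\theta\in(0,\pi/4)$ and an integer $N\geq0$, depending only on $E$, with the following property. For every finite $X\subseteq E$ and every $s$ in
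\[
 \Theta=\{s:|s|>\tfrac12,\ |\arg s|<\theta\},
\]
the matrix $Z(s)$ is invertible and $|f_X(s)|\leq C|s|^N|X|$.
\end{proposition}

\begin{proof}
The holomorphic functions $s\mapsto p_s(\xi)/p_1(\xi)$ are uniformly bounded on $|s-1|\leq\frac12$. By Cauchy's estimate there is $\theta\in(0,\frac14)$ such that $|p_s-p_1|\leq\frac12p_1$ whenever $|s-1|\leq\theta$. The scaling relation $p_{rs}(\xi)=r^{-D}p_s(\xi/r)$ turns this into
\[
 |p_{rs}-p_r|\leq\tfrac12p_r\qquad(r>0,\ |s-1|\leq\theta).
\]
Iterating along the real axis gives $p_r\geq cr^{-N}p_1$ for all $r\geq\frac12$ and some $N$. So for $s\in\Theta$ the function $p_s$ is integrable, and $\re p_s\geq\frac12p_{|s|}\geq c|s|^{-N}p_1$.

For any complex vector $w$ indexed by $X$, Fourier inversion gives
\[
 w^\ast Z(s)w=\int p_s(\xi)\Bigl|\sum_{x\in X}w_xe^{-\ii\langle x,\xi\rangle}\Bigr|^2d\xi.
\]
Hence $\re(w^\ast Z(s)w)\geq c|s|^{-N}w^\ast Z(1)w$, and so $Z(s)$ is invertible. Take $w=Z(s)^{-1}\one$. The Cauchy--Schwarz inequality for the form $Z(1)$ gives $|\Sum w|^2\leq|X|\cdot w^\ast Z(1)w$. Therefore
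\[
 |f_X(s)|=|w^\ast Z(s)w|\geq c|s|^{-N}\,\frac{|f_X(s)|^2}{|X|},
\]
which is the required bound.
\end{proof}

From now on we use this $\theta$ and $v=\frac34$ to define $V$ and $\gamma$. Then $V\subseteq\Theta$, so no residues occur in Lemma~\ref{lem-contour}.

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
The space $tX$ is isometric to a subset of $E$, so we may assume that $t=1$. Lemma~\ref{lem-contour} gives
\[
 |X|_\eps-|X|=\frac1{2\pi\ii}\int_\gamma f_X(s)\bigl(K_{\eps,N+1}(s)-K_{0,N+1}(s)\bigr)\frac{ds}s.
\]
By Proposition~\ref{prop-sector} and Lemma~\ref{lem-kernel}, the integrand has modulus at most $C\eps|X||s|^{-2}$. This is integrable along $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
Part (1) follows from Theorem~\ref{thm-uniform}, since $|tX_j|\to|tA|<\infty$. For (2) we may assume that $t=1$. The functions $f_{X_j}$ are holomorphic on $\Theta$ and bounded there by $C|s|^N|A|$, and they converge to $|sA|$ for real $s\in\Theta$. By Vitali's theorem they converge on $\Theta$ to a holomorphic function $f_A$ with the same bound. It is determined by its real values, and so is independent of the $X_j$. Dominated convergence in~\eqref{eq-contour} gives
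\begin{equation}\label{eq-compact}
 \lim_{j\to\infty}|X_j|_\eps=\frac1{2\pi\ii}\int_\gamma f_A(s)K_{\eps,N'}(s)\frac{ds}s
\end{equation}
for any $N'>N$. The error estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-poly}]
By~\eqref{eq-compact} it suffices to show that
\begin{equation}\label{eq-monomial}
 \frac1{2\pi\ii}\int_\gamma s^jK_{\eps,N'}(s)\frac{ds}s=(-1)^j\phi_\eps^{(j)}(0)\qquad(0\leq j<N').
\end{equation}
The integrand is $O(|s|^{-2})$ on $U$, so we may replace $\gamma$ by the line $\re s=v$. There $s^{-(N'-j+1)}$ is the Laplace transform of $l^{N'-j}/(N'-j)!$. By Plancherel's theorem the left hand side of~\eqref{eq-monomial} equals
\[
 (-1)^{N'+1}\int_0^\infty\frac{l^{N'-j}}{(N'-j)!}\,\phi_\eps^{(N'+1)}(l)\,dl.
\]
Integrating by parts $N'-j$ times gives the right hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-infdim}]
Suppose that $|X|_\eps/|X|$ has absolute value at most $R$ for all finite subsets of the given space. For a fixed number of points, $|X|_\eps$ depends continuously on the distances. This follows from~\eqref{eq-line} by dominated convergence, taking $\sigma$ so large that $ne^{-\delta\sigma}\leq\frac12$ for all nearby metrics. Magnitude is also continuous in the distances wherever $Z(1)$ is invertible.

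By Dvoretzky's theorem~\cite{Dvoretzky}, an infinite-dimensional normed space contains almost isometric copies of Euclidean space of every dimension $D$. So the bound $R$ holds for all finite Euclidean sets. By Theorem~\ref{thm-compact} it holds for all compact Euclidean sets.

Let $A$ be the Euclidean unit ball in $\R^D$. Barcel\'o and Carbery~\cite[Theorem~1]{BC} showed that $|tA|/t^D$ has a finite positive limit as $t\to\infty$. So the functions $f_{tA}(s)/|tA|$ converge to $s^D$ for real $s\in\Theta$. They are bounded by $C|s|^N$ on $\Theta$, where $\Theta$, $C$ and $N$ now belong to Euclidean $\R^D$. Vitali's theorem and dominated convergence, together with~\eqref{eq-compact} and~\eqref{eq-monomial}, give
\[
 \lim_{t\to\infty}\frac{|tA|_\eps}{|tA|}=(-1)^D\phi_\eps^{(D)}(0).
\]
Thus $|\phi_\eps^{(D)}(0)|\leq R$ for every $D\geq1$, and $\phi_\eps$ extends to an entire function. Its logarithmic derivative
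\[
 -1-\eps\log(1+l)-\frac{\eps l}{1+l}
\]
is then meromorphic in the plane, which is a contradiction.
\end{proof}

\end{document}
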